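# Ratchet current of a relativistic particle driven by forces of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the direction of the ratchet current of a damped relativistic particle without assuming that the driving is weak. For any periodic force, the current is a Poisson integral of its ultrarelativistic limit. For a force made of two consecutive harmonics, $q$ and $q+1$, we deduce that the lowest-order formula gives the exact sign of the current, and the exact phases of all its zeros and extrema, at every amplitude and damping. The supremum of this current is $1/(2q+1)$ times the speed of light. Consecutive pairs are exceptional: every other set of harmonics that can produce a current supports a force whose current reverses when its overall amplitude is increased. We also establish the damping-induced ratchet effect at all amplitudes, and obtain in closed form the current generated by a piecewise constant force.

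## 1. Introduction

A periodic force of zero average can set a particle or a soliton in directed motion when the dynamics is nonlinear and the appropriate symmetries are broken [1, 2]. The usual way to break them is the bi-harmonic force

$$f(t)=\epsilon_1\cos(q\omega t+\phi_1)+\epsilon_2\cos(p\omega t+\phi_2),\tag{1}$$

where $\epsilon_1,\epsilon_2>0$, the positive integers $p>q$ are co-prime, and $N=p+q$ is odd. For weak driving, symmetry fixes the form of the mean velocity, or current [3]:

$$v\simeq B\epsilon_1^p\epsilon_2^q\cos\psi,\qquad \psi=p\phi_1-q\phi_2+\theta_0.\tag{2}$$

Cuesta, Quintero and Alvarez-Nodarse [4] extended (2) to all orders. In general the phase lag depends on the amplitudes, and the current may reverse as they grow, as observed with cold atoms [5]. Symmetry leaves the coefficients of the expansion undetermined, however, so it cannot decide whether a given system reverses.

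The damped relativistic particle is a natural system in which to settle this question. It is the point-particle model of a sine-Gordon kink, for which Salerno and Zolotaryuk [6] computed the cubic current and explored stronger driving numerically. The same dispersion law produces harmonic mixing in narrow-gap semiconductors [7]. Quintero, Alvarez-Nodarse and Cuesta [8] found all the kernels of the functional Taylor series of its current. From the cubic term they obtained the response to (1) with $(p,q)=(2,1)$, a ratchet effect induced by damping, and the response to the $T$-periodic force

$$f(t)=\begin{cases}\epsilon_1,&0<t<T_l,\\ 0,&T_l<t<T-T_l,\\ -\epsilon_1,&T-T_l<t<T.\end{cases}\tag{3}$$

These conclusions concern small amplitudes. Even the full series rests on a binomial expansion that diverges once the instantaneous speed exceeds $1/\sqrt2$, in units of the speed of light.

Our purpose is to remove this restriction. Say that a force $f$ *reverses* if $v[\lambda f]$ takes both signs as $\lambda$ runs over the positive numbers. The main result holds for every positive mass, damping and frequency.

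*Let $\mathcal K$ be a set of positive integers with no common factor. There is a force that reverses and has all its frequencies in $\omega\mathcal K$, except in exactly two cases:*

1. *$\mathcal K$ contains only odd numbers. Then $v=0$ for every force.*
2. *$\mathcal K=\{q,q+1\}$. Then, at all amplitudes, $(-1)^{q+1}v$ is a strictly increasing odd function of $\cos\psi$, and the lag $\theta_0$ does not depend on the amplitudes.*

The model is presented in section 2. Section 3 derives the Poisson representation of the current and the speed limits it implies. Consecutive harmonics and the effect of damping are treated in section 4, and the reversals for all other spectra in section 5. Section 6 deals with the force (3), and section 7 discusses the results.

## 2. Motion of a relativistic particle driven by a periodic force

A particle of mass $M>0$, velocity $u$ and damping coefficient $\gamma>0$ obeys

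$$M\dot u=-f(t)(1-u^2)^{3/2}-\gamma u(1-u^2).$$

In terms of the momentum $P$ and of $\beta=\gamma/M$, this reads [6, 8]

$$\dot P=-\beta P-f(t),\qquad u=g_M(P)\equiv\frac{P}{\sqrt{M^2+P^2}}.\tag{4}$$

Let $f$ be bounded, with period $T=2\pi/\omega$ and zero average. Every solution of (4) approaches the unique periodic solution $\widetilde P$, which also has zero average. With $\langle\cdot\rangle$ denoting the average over a period,

$$v=\langle g_M(\widetilde P)\rangle.\tag{5}$$

A harmonic $\mathrm{Re}(f_ke^{ik\omega t})$ of the force produces the harmonic $\mathrm{Re}(z_ke^{ik\omega t})$ of $\widetilde P$, with $z_k=-f_k/(\beta+ik\omega)$. We may therefore prescribe the $z_k$ instead of the $f_k$. If only odd $k$ occur, then $\widetilde P(t+T/2)=-\widetilde P(t)$ and $v=0$. This is the first exceptional case.

At fixed $\beta$, multiplying the force by $\lambda$ is equivalent to dividing $M$ by $\lambda$. Strong driving is thus described by $g_0(P)=\operatorname{sgn}P$. We call this the ultrarelativistic limit. It differs from the overdamped limit, in which $\gamma$ is kept fixed.

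For the force (1) we have $v=-W_M(a,b,\psi)$, where

$$W_M(a,b,\psi)=\big\langle g_M\big(a\cos(qt+\alpha_1)+b\cos(pt+\alpha_2)\big)\big\rangle,\qquad \psi=p\alpha_1-q\alpha_2.\tag{6}$$

Since $p$ and $q$ are co-prime, two pairs of phases with the same $\psi$ modulo $2\pi$ differ by a time shift, so $W_M$ is well defined. Its arguments are

$$a=\frac{\epsilon_1}{\sqrt{\beta^2+q^2\omega^2}},\qquad b=\frac{\epsilon_2}{\sqrt{\beta^2+p^2\omega^2}},$$

and the phase $\psi$ of (2), with

$$\theta_0=q\arctan\frac{p\omega}{\beta}-p\arctan\frac{q\omega}{\beta}.\tag{7}$$

Reversing time, and adding $\pi$ to both phases, give respectively

$$W_M(a,b,-\psi)=W_M(a,b,\psi),\qquad W_M(a,b,\psi+\pi)=-W_M(a,b,\psi).\tag{8}$$

Hence $v=0$ whenever $\cos\psi=0$. The difficulty is to decide whether there are other zeros.

## 3. Ratchet velocity as a Poisson integral

Consider any force and single out one harmonic, writing $\widetilde P(t)=\mathrm{Re}(ze^{ik\omega t})+R(t)$. Keeping $R$ fixed, denote the current (5) by $v_M(z)$. An integration by parts shows that

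$$g_M(P)=\int_0^\infty d\xi\,M^2e^{-M^2\xi}\operatorname{erf}(\sqrt\xi\,P).\tag{9}$$

An error function is a sign function smoothed by Gaussian noise, a device familiar from the theory of signal limiters (see [9] for the two-signal problem). Let $G_\xi(w)=(\xi/\pi)e^{-\xi|w|^2}$ on the complex plane. Since $G_\xi$ is rotation invariant, at every time $t$

$$\operatorname{erf}(\sqrt\xi\,P)=\int d^2w\,G_\xi(w)\operatorname{sgn}\big[P+\mathrm{Re}(we^{ik\omega t})\big].$$

The smoothing can therefore be absorbed into the amplitude $z$. Averaging over time, and using Fubini's theorem, we obtain

$$v_M(z)=\int_0^\infty d\xi\,M^2e^{-M^2\xi}\,(G_\xi*v_0)(z)=\frac1\pi\int d^2w\,\frac{M^2\,v_0(w)}{(M^2+|z-w|^2)^2},\tag{10}$$

where $*$ denotes convolution. The last kernel is the Poisson kernel of the hyperbolic half-space with coordinates $(z,M)$. It is positive and has unit integral. Unlike the Taylor series, (10) holds at every amplitude.

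### 3.1. Speed limits

The ultrarelativistic current $v_0$ is determined by the fraction of time during which $\widetilde P>0$. For trigonometric polynomials, bounds on this fraction are known [10, 11], and (10) transfers them to finite amplitudes. The bounds become strict, because $v_0(w)\to0$ as $|w|\to\infty$. We include the short arguments for two cases.

Sample the argument of $g_0$ in (6) at the times $t+2\pi j/N$, $j=0,\dots,N-1$. Since $p\equiv-q \pmod N$, the samples are $\mathrm{Re}(we^{2\pi iqj/N})$ for some $w$ depending on $t$. They are the abscissae of the vertices of a regular $N$-gon centred at the origin, so their signs add up to $0$ or $\pm1$. Averaging over $t$ gives $|v_0|\le1/N$. Every force (1) therefore satisfies

$$|v|<\frac1{p+q}.\tag{11}$$

Equation (14) below shows that this constant is optimal for $p=q+1$.

If the force contains only the harmonics $1,\dots,K$, with $K\ge2$, then any $K+1$ equally spaced samples of $\widetilde P$ add up to zero. Unless they all vanish they include both signs, so

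$$|v|<\frac{K-1}{K+1}.\tag{12}$$

This constant is also optimal, as the extremal polynomial of [10] shows. Indeed,

$$\frac{1+\cos(K+1)t}{\cos[\pi/(K+1)]-\cos t}$$

is a trigonometric polynomial of degree $K$. It vanishes at $K+1$ equally spaced points, so it has zero average, and it is negative only for $|t|<\pi/(K+1)$. Taking $\widetilde P$ to be a large multiple of it approaches (12).

## 4. Forcing with two consecutive harmonics

In this section $p=q+1$ and $N=2q+1$.

### 4.1. The ultrarelativistic limit

Choose $\alpha_1=\alpha_2=\psi$ and $t=s+\pi$ in (6). Then

$$S(\psi)\equiv(-1)^qW_0(a,b,\psi)=\frac1{2\pi}\int_0^{2\pi}ds\,\operatorname{sgn}\mathrm{Re}\big[e^{i\psi}e^{iqs}(a-be^{is})\big].\tag{13}$$

The expression inside the sign function has finitely many zeros, so $S$ is continuous. We will prove that *$S$ is strictly decreasing on $[0,\pi]$ for all $a,b>0$.*

**Equal amplitudes.** If $a=b$, the real part in (13) is $2a\sin(s/2)\sin(Ns/2+\psi)$. Since $N$ is odd,

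$$S(\psi)=\frac1{N\pi}\int_\psi^{\psi+N\pi}dy\,\operatorname{sgn}\sin y=\frac1N\Big(1-\frac{2\psi}{\pi}\Big),\qquad0\le\psi\le\pi.\tag{14}$$

This is strictly decreasing. It also shows that (11) is approached for $\psi=0$ and $a=b\to\infty$.

For unequal amplitudes we introduce

$$\zeta(s)=e^{iqs}\frac{a-be^{is}}{|a-be^{is}|},\qquad \mu_n=\frac1{2\pi}\int_{-\pi}^{\pi}ds\,\zeta^n=\frac1\pi\mathrm{Re}\int_0^\pi ds\,\zeta^n,$$

and, for $|w|<1$,

$$H(w)=\frac4\pi\mathrm{Re}\arctan w=\frac2\pi\arctan\frac{2\,\mathrm{Re}\,w}{1-|w|^2}.$$

The function $H$ is bounded by one. On the unit circle we define it by its radial limit, $\operatorname{sgn}\mathrm{Re}\,w$. Expanding $H(\rho e^{i\psi}\zeta)$ in powers of $\rho$ and using dominated convergence gives

$$S(\psi)=\lim_{\rho\uparrow1}\frac4\pi\sum_{n\ \mathrm{odd}}\frac{(-1)^{(n-1)/2}}{n}\rho^n\mu_n\cos n\psi.\tag{15}$$

We now deform the integral for $\mu_n$ onto a contour on which (15) can be summed.

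**The case $a<b$.** Put $r=a/b$ and $w=e^{is}$. With principal square roots,

$$\zeta=-w^{q+1}(1-r/w)^{1/2}(1-rw)^{-1/2}.$$

This is analytic in the unit disc cut along $[0,r]$, and it is $O(|w|^{N/2})$ at the origin. At $w=x\pm i0$ on the cut it equals $\mp i\eta(x)$, where

$$\eta(x)=x^{N/2}\sqrt{\frac{r-x}{1-rx}},\qquad 0<\eta(x)<r^{N/2}.$$

Shrinking the unit circle onto the cut, we find for odd $n$

$$\mu_n=\oint\frac{dw}{2\pi iw}\,\zeta^n=\frac{(-1)^{(n-1)/2}}{\pi}\int_0^r\frac{dx}{x}\,\eta^n.$$

The series (15) then sums to

$$S(\psi)=\frac2{\pi^2}\int_0^r\frac{dx}{x}\operatorname{artanh}\frac{2\eta\cos\psi}{1+\eta^2},\tag{16}$$

which is strictly decreasing on $[0,\pi]$.

**The case $a>b$.** Here we use a path of steepest descent, in the spirit of Watson's treatment of $J_\nu(\nu x)$ [12, §8.5]. Put $r=b/a=e^{-\kappa}$ and $s=\sigma+i\tau$. With principal square roots,

$$\zeta(s)=e^{iqs}(1-re^{is})^{1/2}(1-re^{-is})^{-1/2}.\tag{17}$$

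This is analytic on the half-strip $0\le\sigma\le\pi$, $\tau\ge0$, with the ray $\sigma=0$, $\tau\ge\kappa$ removed. It is uniformly $O(e^{-N\tau/2})$ as $\tau\to\infty$. It is real on the line $\sigma=\pi$ and on the segment $\sigma=0$, $\tau<\kappa$.

For $0<\sigma<\pi/N$ define

$$c(\sigma)=\cosh\kappa\cos\sigma-\sinh\kappa\sin\sigma\cot N\sigma,\qquad \tau(\sigma)=\operatorname{arcosh}\max\{1,c(\sigma)\},$$

and let $\Gamma$ be the path $s=\sigma+i\tau(\sigma)$. Since

$$c_0\equiv c(0^+)=\cosh\kappa-N^{-1}\sinh\kappa<\cosh\kappa,$$

the path starts at a point $i\tau_0$ with $0\le\tau_0<\kappa$. It goes to infinity as $\sigma\to\pi/N$.

By Cauchy's theorem, the interval $[0,\pi]$ can be replaced by the segment $[0,i\tau_0]$, followed by $\Gamma$ and by the line $\sigma=\pi$ traversed downwards. On the two vertical pieces $\zeta^n ds$ is imaginary, so

$$\mu_n=\frac1\pi\mathrm{Re}\int_\Gamma ds\,\zeta^n.\tag{18}$$

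We need the values of $\zeta$ on $\Gamma$. Where $\tau(\sigma)=0$, we have $\zeta=e^{iy}$ with $y=q\sigma+\arg(1-re^{i\sigma})$. The first term lies in $(0,\pi/2)$ and the second in $(-\pi/2,0)$. Hence $|y|<\pi/2$.

Where $\tau(\sigma)>0$, we claim that $0<\zeta<1$. Squaring (17) gives

$$\zeta^2=\frac{2re^{-2q\tau}}{|1-re^{-is}|^2}\,e^{iN\sigma}\big[\cosh(\kappa-i\sigma)-\cosh\tau\big].$$

For $\cosh\tau=c(\sigma)$, the bracket equals $e^{-iN\sigma}\sinh\kappa\sin\sigma/\sin N\sigma$, so $\zeta^2>0$. The arguments of the three factors in (17) add up to a number in $(-3\pi/4,\pi/2)$. Therefore $\zeta>0$.

For the upper bound we use

$$\frac{\zeta'(s)}{\zeta(s)}=\frac{iN}{2}\,\frac{c_0-\cos s}{\cosh\kappa-\cos s}.\tag{19}$$

Inside the half-strip $\cos s$ is not real, so $\zeta'\neq0$. The real function $\zeta$ is thus strictly monotone along each maximal arc of $\Gamma$ with $\tau>0$. Such an arc can end in three ways:

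- on the real axis, where $\zeta\to1$;
- at infinity, where $\zeta\to0$;
- at $i\tau_0$ with $\cosh\tau_0=c_0>1$, where $\zeta<1$, because by (19) $\zeta(i\tau)$ decreases from $\zeta(0)=1$ on $[0,\tau_0]$.

Hence $\zeta<1$ in the interior of each arc, which proves the claim.

At every point of $\Gamma$, either $ds$ or $\zeta$ is real. Thus (18) becomes $\mu_n=\pi^{-1}\int_0^{\pi/N}d\sigma\,\mathrm{Re}\,\zeta^n$. Since $|\zeta|\le1$ on $\Gamma$, we may sum (15) under the integral and let $\rho\uparrow1$:

$$S(\psi)=\frac1{2\pi}\int_0^{\pi/N}d\sigma\,\big[H(\zeta e^{i\psi})+H(\zeta e^{-i\psi})\big].\tag{20}$$

Where $\zeta=e^{iy}$, the integrand is $\operatorname{sgn}\cos(\psi+y)+\operatorname{sgn}\cos(\psi-y)$. This is non-increasing on $[0,\pi]$ because $|y|<\pi/2$. Where $0<\zeta<1$, the integrand is

$$\frac4\pi\arctan\frac{2\zeta\cos\psi}{1-\zeta^2},$$

which is strictly decreasing. The second alternative holds for all $\sigma$ close to $\pi/N$, so $S$ is strictly decreasing in this case too.

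### 4.2. Arbitrary amplitudes

Fix $b>0$, take $\alpha_2=0$, and apply (10) to the lower harmonic. Write

$$U_M(ae^{i\alpha})=(-1)^qW_M(a,b,p\alpha).$$

On every circle centred at the origin, $U_0$ is a continuous, even, $2\pi/p$-periodic function of $\alpha$. By section 4.1 it decreases strictly on $[0,\pi/p]$.

Differentiate $G_\xi*U_0$ with respect to $\alpha$, integrate by parts in the angle, and use these symmetries to fold the plane onto the wedge $0<\alpha'<\pi/p$. The result is the Stieltjes integral

$$\partial_\alpha(G_\xi*U_0)(ae^{i\alpha})=\int_0^\infty a'da'\int_0^{\pi/p}D_\xi(ae^{i\alpha},a'e^{i\alpha'})\,d_{\alpha'}U_0(a'e^{i\alpha'}),\tag{21}$$

where

$$D_\xi(z,w)=\sum_{j=0}^{p-1}\big[G_\xi(z-e^{2\pi ij/p}w)-G_\xi(z-e^{2\pi ij/p}\bar w)\big].$$

This is the method-of-images formula for the heat kernel of the wedge with absorbing walls, at time $1/(4\xi)$ [13]. By the strong maximum principle, it is strictly positive when both points lie inside the wedge. Hence (21) is negative for $0<\alpha<\pi/p$.

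The gradient of $G_\xi*U_0$ is $O(\sqrt\xi)$, so (10) can be differentiated under the integral over $\xi$. We conclude that

$$(-1)^q\,\partial_\psi W_M(a,b,\psi)<0\qquad\text{for }0<\psi<\pi\text{ and all }a,b,M>0.\tag{22}$$

Together with (8), this shows that $(-1)^{q+1}v$ is a strictly increasing odd function of $\cos\psi$. In particular,

$$\operatorname{sgn}v=(-1)^{q+1}\operatorname{sgn}\cos\big[(q+1)\phi_1-q\phi_2+\theta_0\big],\tag{23}$$

with $\theta_0$ given by (7). As a function of the phase, the current has only the zeros imposed by symmetry, all of them simple. Its only extrema are at $\psi=0$ and $\psi=\pi$. The amplitudes do not appear in (23), so no such force reverses. This is the second exceptional case.

### 4.3. Current generated by damping

Take $\phi_1=\phi_2=0$, so that the force is even in time and $\psi=\theta_0$. From (7),

$$\frac{d\theta_0}{d\beta}=pq\omega\Big(\frac1{\beta^2+q^2\omega^2}-\frac1{\beta^2+p^2\omega^2}\Big)>0.$$

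For $p=q+1$, the lag therefore increases from $-\pi/2$ to $0$ as $\beta$ goes from $0$ to $\infty$. By (23), $(-1)^{q+1}v>0$ for every $\beta>0$ and all amplitudes.

Since $W_M(a,b,-\pi/2)=0$ for all $a$ and $b$, the current tends to zero as $\beta\to0$. Its slope there is $-\theta_0'(0)\,\partial_\psi W_M(a,b,-\pi/2)$, which is nonzero by (22). The current also tends to zero as $\beta\to\infty$ at fixed $M$, because $a,b\to0$.

Thus $|v|$ initially grows linearly with the damping, attains a maximum and eventually decays, and the direction of motion never changes. This proves at all amplitudes, and for all consecutive pairs, the effect found at cubic order in [8].

## 5. Current reversals induced by the amplitude

We now show that every remaining set $\mathcal K$ supports a force that reverses. We measure momenta in units of $M$ and write $g=g_1$, so that

$$g(P)=\sum_{k\ge0}(-1)^k\frac{(1/2)_k}{k!}P^{2k+1},\qquad |P|<1,\tag{24}$$

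where $(x)_k$ is the Pochhammer symbol.

### 5.1. Two non-consecutive harmonics

Let $p-q=2d+1$ with $d\ge1$, and expand (6) in powers of $a$ at fixed, arbitrary $b$. The term of order $j$ is

$$\frac{a^j}{j!}\big\langle\cos^j(qt+\alpha_1)\,g^{(j)}\big(b\cos(pt+\alpha_2)\big)\big\rangle.$$

The first factor contains the frequencies $lq$ with $|l|\le j$, and the second only multiples of $p$. For $j\le p$, only $l=0$ and $l=\pm p$ can contribute. The value $l=0$ requires $j$ even, in which case $g^{(j)}$ is odd and the second factor has zero average. Hence

$$W_1(a,b,\psi)=\frac{a^p}{2^{p-1}p!}F(b)\cos\psi+O(a^{p+1}),\qquad F(b)=\big\langle g^{(p)}(b\cos s)\cos qs\big\rangle.\tag{25}$$

Terms of (24) with $2k+1<N$ do not contribute to $F$. The term with $2k+1=N+2j$ contributes

$$(-4)^k(1/2)_k(3/2)_k\frac{(b/2)^{q+2j}}{j!\,(q+j)!}.$$

Summing over $j$ gives, with a constant $C\neq0$,

$$F(b)=C\,b^qh(b^2),\qquad h(x)={}_2F_1\Big(\frac N2,\frac N2+1;q+1;-x\Big).$$

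By analyticity this identity extends from $b<1$ to all $b>0$.

For $0<y<N/2$, the Mellin transform of $h$ is [14, equation 15.14.1]

$$\int_0^\infty dx\,x^{y-1}h(x)=\frac{q!\,\Gamma(y)\,\Gamma(N/2-y)\,\Gamma(N/2+1-y)}{\Gamma(N/2)\,\Gamma(N/2+1)\,\Gamma(q+1-y)}.$$

It vanishes at $y=q+1,\dots,q+d$, and all these points lie below $N/2=q+d+1/2$. So $x^qh(x)$ is orthogonal on $(0,\infty)$ to every polynomial of degree less than $d$. It must then change sign at least $d$ times. Otherwise, multiplying it by a polynomial with the same sign changes would give a nonzero integral.

Choose $b_0<\dots<b_d$ at which $F$ alternates in sign, and let $\cos\psi\ne0$. By (25), the numbers $W_1(\delta b_i,b_i,\psi)$ also alternate in sign for all small $\delta>0$. Therefore, *if $\cos\psi\neq0$ and $\epsilon_1/\epsilon_2$ is small enough, the current reverses at least $(p-q-1)/2$ times as the overall amplitude grows.* The simplest instance is the pair $\omega$, $4\omega$.

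### 5.2. Three or more harmonics

Suppose that $\mathcal K$ has at least three elements, not all odd. Since they have no common factor, we can choose three of them, $k=(k_1,k_2,k_3)$, that include both parities. Consider

$$\widetilde P=\mathrm{Re}\sum_{j=1}^3z_je^{ik_j\omega t},\qquad z_j=a_je^{i\alpha_j}.$$

The moment $m_n=\langle\widetilde P^n\rangle$ is a homogeneous polynomial of degree $n$ in the six real coordinates of $z=(z_1,z_2,z_3)$. We will show that, in the absence of reversals, the first nonzero odd moment would divide all the others, and that this is impossible.

Call $\nu\in\mathbb Z^3$ a *resonance* if $\nu\cdot k=0$, and call $|\nu|=\sum_j|\nu_j|$ its length. The multinomial theorem gives

$$m_n=\frac{n!}{2^n}\sum_{\nu\cdot k=0}\cos(\nu\cdot\alpha)\sum_{\substack{l_1,l_2,l_3\ge0\\|\nu|+2|l|=n}}\ \prod_{j=1}^3\frac{a_j^{|\nu_j|+2l_j}}{l_j!\,(|\nu_j|+l_j)!}.\tag{26}$$

Resonances of odd length exist. For example, $(k_2,-k_1,0)$ is one if $k_1+k_2$ is odd. Let $n_0$ be the least odd length. Then $m_{n_0}$ is the first odd moment that is not identically zero.

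We will use the following fact twice: *two resonances whose entries have the same absolute values are equal up to an overall sign.* Indeed, their sum and difference are resonances with disjoint supports. A nonzero resonance has at least two nonzero entries, so the sum or the difference must vanish.

**The polynomial $m_{n_0}$ is irreducible over the reals.** It is invariant under the time shifts $z_j\mapsto e^{ik_j\theta}z_j$. These form a connected group, so they map each irreducible factor to a real multiple of itself. The multiplier is a continuous real character of the circle, and hence equals one.

Each factor is thus homogeneous and invariant. It is a combination of monomials $\prod_jz_j^{r_j}\bar z_j^{s_j}$ for which $r-s$ is a resonance. The length of this resonance does not exceed the degree of the factor, and has the same parity. Some factor has odd degree, and its degree must then be at least $n_0$. So it is the only factor.

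**If no force reverses, $m_{n_0}$ divides every odd moment.** Let $z$ be a zero of $m_{n_0}$ at which $\nabla m_{n_0}\ne0$. Suppose that the current at $\lambda z$ is nonzero for some $\lambda>0$. It keeps its sign at $\lambda z'$ for all $z'$ near $z$. But $m_{n_0}(z')$ takes both signs near $z$, and by (24) it determines the sign of the current at small multiples of $z'$. Some $z'$ would then reverse.

Hence the current vanishes at $\lambda z$ for all $\lambda>0$. No coefficient in (24) is zero, so $m_n(z)=0$ for all odd $n$. Consequently, if $\partial m_{n_0}$ is any partial derivative that is not identically zero, the product $m_n\,\partial m_{n_0}$ vanishes on the whole real zero set of $m_{n_0}$.

An irreducible real polynomial that changes sign divides every polynomial vanishing on its real zero set [15, theorem 4.5.1]. This applies to $m_{n_0}$, which has odd degree. It cannot divide its own derivative, so it divides $m_n$.

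**This divisibility is impossible.** Write $m_{n_0+2}=Q\,m_{n_0}$. The quadratic form $Q$ is invariant under time shifts. There are no resonances of length two, so $Q$ does not depend on the phases. For any resonance $\nu$ of length $n_0$, comparing the coefficients of $\cos(\nu\cdot\alpha)$ in (26) gives

$$Q=\frac{(n_0+1)(n_0+2)}4\sum_{j=1}^3\frac{a_j^2}{|\nu_j|+1}.$$

All these resonances therefore have the same $|\nu_j|$, and so they reduce to a single pair $\pm\nu^0$. It follows that $m_{n_0}$, and with it every odd moment, vanishes on the plane $\nu^0\cdot\alpha=\pi/2$ for all $a_j$.

By minimality, the entries of $\nu^0$ have no common factor. Resonances of odd length parallel to $\nu^0$ are thus odd multiples of it, and their terms in (26) vanish on that plane.

The resonances form a lattice of rank two, so some of odd length are not parallel to $\nu^0$. One example is $\nu^0+2\nu'$, with $\nu'$ a resonance independent of $\nu^0$. Let $n_1$ be the least length among them. On the plane, $m_{n_1}$ is a sum over the non-parallel pairs $\pm\nu$ of length $n_1$ of positive multiples of

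$$a_1^{|\nu_1|}a_2^{|\nu_2|}a_3^{|\nu_3|}\cos(\nu\cdot\alpha).$$

Different pairs give different monomials, and none of these cosines vanishes identically on the plane. So $m_{n_1}$ does not vanish identically there, which is a contradiction.

Some force with these three harmonics must therefore reverse. This completes the proof of the result stated in section 1.

## 6. Forcing with a piecewise constant force

For the force (3), with $0<T_l<T/2$, the current can be computed directly. Put $L=\epsilon_1/\beta$. Over the three intervals in (3), $\widetilde P$ falls from $A_1$ to $-A_2$, relaxes to $-A_3$, and rises back to $A_1$. Solving (4) on each interval and imposing periodicity gives

$$A_1=L\frac{(1-e^{-\beta T_l})(1-e^{-\beta(T-T_l)})}{1-e^{-\beta T}},\qquad A_2=L\frac{(1-e^{-\beta T_l})^2}{1-e^{-\beta T}},\qquad A_3=A_2e^{-\beta(T-2T_l)}.$$

In particular, $0<A_3<A_2<A_1<L$.

On the three intervals, $\beta\,dt/|dP|$ equals $1/(L+P)$, $1/|P|$ and $1/(L-P)$ respectively. For any continuous odd function $\varphi$, we can therefore integrate over $P$ and fold the negative values onto the positive ones:

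$$\beta T\langle\varphi(\widetilde P)\rangle=\int_{A_2}^{A_1}dP\,\frac{2L\,\varphi(P)}{L^2-P^2}-\int_{A_3}^{A_2}dP\,\frac{L\,\varphi(P)}{P(L+P)}.\tag{27}$$

A primitive of $g_M(P)/(P+c)$ is

$$\Phi_c(P)=\operatorname{arsinh}\frac PM+\frac{c}{\sqrt{M^2+c^2}}\operatorname{arsinh}\frac{M^2-cP}{M|P+c|}.$$

Taking $\varphi=g_M$ and using partial fractions, we obtain the exact current:

$$v=\frac1{\beta T}\Big\{\big[\Phi_L\big]_{A_3}^{A_1}-\big[\Phi_{-L}\big]_{A_2}^{A_1}-\big[\Phi_0\big]_{A_3}^{A_2}\Big\}.\tag{28}$$

Its sign follows from (27). Since $\langle\widetilde P\rangle=0$, we may equally take $\varphi(P)=g_M(P)-P\,g_M(A_2)/A_2$. This function is positive on $(0,A_2)$ and negative beyond $A_2$, because $g_M(P)/P$ decreases. Both contributions to (27) are then negative, so $v<0$ at every amplitude and damping. The cubic term printed in [8] has the opposite sign, because the overall minus sign of $\widetilde P$ is omitted from the kernels there.

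The pulse width $T_l=T/3$ is optimal for weak driving [8], but not for strong driving. As $\epsilon_1\to\infty$ at fixed $T_l$, the current tends to $-1+2T_+/T$, where $T_+\in(0,2T_l)$ is the time per period during which $\widetilde P>0$. Hence $\max_{T_l}|v|\to1$. On the other hand, if $\epsilon_1\to\infty$ while $T_l$ tends to a positive limit, dominated convergence gives a limit of $|v|$ smaller than one. The optimal widths must therefore tend to zero.

## 7. Discussion

We have replaced the small-amplitude expansion of the ratchet current by the Poisson integral (10), which holds for every periodic force. For two consecutive harmonics, including the standard pair $\omega$, $2\omega$, it leads to the exact law (23) and establishes the damping-induced ratchet effect at all amplitudes. It also gives the sharp speed limit $1/(2q+1)$. The pair $\omega$, $2\omega$ can never drive the particle at a mean velocity of one third of the speed of light, whereas the pulses (3) can bring it arbitrarily close to that speed.

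The classification marks the limits of lowest-order theory. Among the spectra that can transport the particle, consecutive pairs are the only ones for which the leading Taylor term always predicts the direction of motion. The reversals of section 5.1 occur with a phase lag that is independent of the amplitudes, so they differ from those caused by a drifting lag [4, 5].

The proofs of (11), (12) and (22) use only that $g_M$ is an average of error functions, as in (9). This property survives the addition of Gaussian white noise to the momentum equation (4). At long times the noise adds to $\widetilde P$ a centred Gaussian variable of constant variance $\Delta$, and averaging over it replaces $\xi$ by $\xi/(1+2\xi\Delta)$ in the error function. The sign law and the speed limits thus hold for the mean current at any noise intensity.

We have not determined the exact number of reversals or the best speed limit for $p-q\ge3$, nor whether the maximum of the current as a function of the damping is always unique.

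## References

[1] Reimann P 2002 *Phys. Rep.* **361** 57

[2] Flach S, Yevtushenko O and Zolotaryuk Y 2000 *Phys. Rev. Lett.* **84** 2358

[3] Quintero N R, Cuesta J A and Alvarez-Nodarse R 2010 *Phys. Rev. E* **81** 030102(R) (arXiv:0907.2029)

[4] Cuesta J A, Quintero N R and Alvarez-Nodarse R 2013 *Phys. Rev. X* **3** 041014 (arXiv:1308.0491)

[5] Cubero D, Lebedev V and Renzoni F 2010 *Phys. Rev. E* **82** 041116 (arXiv:1005.3385)

[6] Salerno M and Zolotaryuk Y 2002 *Phys. Rev. E* **65** 056603 (arXiv:nlin/0110026)

[7] Alekseev K N, Erementchouk M V and Kusmartsev F V 1999 *Europhys. Lett.* **47** 595

[8] Quintero N R, Alvarez-Nodarse R and Cuesta J A 2011 Ratchet effect on a relativistic particle driven by external forces, arXiv:1106.4861

[9] Jones J J 1963 Hard-limiting of two signals in random noise *IEEE Trans. Inf. Theory* **9** 34

[10] Babenko A G 1984 An extremal problem for polynomials *Math. Notes* **35** 181

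[11] Ismailov A 2023 Lower bounds on the measure of the support of positive and negative parts of trigonometric polynomials, arXiv:2302.05308

[12] Watson G N 1944 *A Treatise on the Theory of Bessel Functions* 2nd edn (Cambridge: Cambridge University Press)

[13] Carslaw H S and Jaeger J C 1959 *Conduction of Heat in Solids* 2nd edn (Oxford: Clarendon)

[14] Olver F W J *et al* (ed) 2010 *NIST Handbook of Mathematical Functions* (Cambridge: Cambridge University Press)

[15] Bochnak J, Coste M and Roy M-F 1998 *Real Algebraic Geometry* (Berlin: Springer)
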